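\documentclass[nofootinbib,amsfonts,prd,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum fluctuating geometries: the radiation of a collapsing shell at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time dependence of the radiation from a quantum collapsing
null shell in the model of Eyheralde, Campiglia, Gambini and Pullin, using its
exact Bogoliubov coefficients and no cutoff on the ingoing frequencies. An
approximate treatment had suggested that the thermal emission is followed by a
stronger non-thermal one that quickly evaporates the black hole. We prove that
this does not happen. Emission near frequency $\Omega$ ends a time
$4M\,W(M/\hbar\Omega)$ after the collapse, with $W$ the Lambert function, and
afterwards the particle number decays faster than any power. The non-thermal
radiation arrives before that time, and we give its leading term in closed
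form. The energy radiated after the collapse at sub-Planckian frequencies is at
most of order $M_P\ln(M/M_P)$. We also show that the outgoing operators violate
the canonical commutation relations, which limits the physical conclusions one
can draw from the model.
\end{abstract}

\maketitle

\section{Introduction}

A collapsing null shell is the simplest setting for Hawking's calculation
\cite{h75}. It can also be quantized, because its mass and its launch time form
a complete canonical pair \cite{lwf}. Eyheralde, Campiglia, Gambini and Pullin
\cite{ecgp} used this to turn the Bogoliubov coefficients into operators on the
Hilbert space of the shell (see \cite{cghs} for a two dimensional version). The
most complete analysis of the resulting radiation known to us is that of
Eyheralde, Gambini and Pullin \cite{egp}. They approximated the coefficients
piecewise, evaluated them numerically, and found an excess over the thermal
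value at large ingoing frequency. They estimated that thermal radiation of
frequency $\omega$ lasts a time $4M\ln(M/\hbar\omega)$ and is then replaced by
more intense radiation, and they suggested a much faster evaporation. They also
pointed out that their approximations hold only for short periods. They did not
form wave packets with the corrected coefficients, so arrival times were
inferred from the classical relation between time and ingoing frequency.

Here we carry out the wave packet calculation at all times, with controlled
errors, and find that this relation fails. The excess arrives early, as a
precursor that extends to the infinite past. All emission stops at a time that
we locate to within the duration of a packet, and the black hole loses a
negligible part of its mass after it forms. A halt of the radiation near the
scrambling time, diagnosed with wave packets, has been obtained before by Ho and
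collaborators from generalized uncertainty relations and nonlocal field theories
\cite{gup,stringy,review,sft}, and a $1/u$ decay from a noncommutative
space-time \cite{nc}. Those works modify the field theory at a new length scale.
In the present model the only ingredient is the commutator of the shell
variables.

Section II reviews the model and sets up the wave packets. Section III writes
the coefficients as a Fourier transform and derives the estimates we need.
Section IV gives the number of particles at late, early and intermediate times,
bounds the energy, and examines the commutation relations. Section V contains
the conclusions.

\section{General framework}

\subsection{Summary of previous results}

We set $G=c=1$, $M_P=\sqrt\hbar$ and $\omega_P=1/M_P$. As in \cite{ecgp,egp} we
consider one angular mode of a massless scalar field in the geometric optics
approximation. Let $v_0$ be the advanced time of the last ray that escapes. A
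ray that leaves $I^-$ at $v<v_0$ reaches $I^+$ at $u=v-4M\ln x$, where
$x=(v_0-v)/4M_0$ and $M_0$ is a constant, usually taken to be the mean mass. The
model takes $\hat M=i\hbar\,\partial/\partial v_0$ and
\begin{equation}
\hat u(v)=v-2\left(\hat M\ln\hat x+\ln\hat x\,\hat M\right)
=v-\frac{i\hbar}{M_0}\left(\ln x\,\partial_x+\frac1{2x}\right).
\end{equation}
Projected on the escaping rays, its exponential acts as \cite{ecgp}
\begin{equation}
\left[\theta(\hat x)e^{-i\omega\hat u}\theta(\hat x)\psi\right](x)
=\theta(x)e^{-i\omega v}\sqrt{\frac{\ln\bar x}{\ln x}}\,\psi(\bar x),
\qquad {\rm li}(\bar x)={\rm li}(x)-\frac{\hbar\omega}{M_0}.\label{flow0}
\end{equation}
Here ${\rm li}$ is the logarithmic integral, $\bar x$ lies on the same side of
$1$ as $x$, and $d\bar x/dx=\ln\bar x/\ln x$. When $x\to0$, $\ln\bar x$ tends to
the negative number
\begin{equation}
\bar y_\omega={\rm Ei}^{-1}(-\hbar\omega/M_0).
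\end{equation}

The Bogoliubov operators are
\begin{equation}
\hat\alpha_{\omega\omega'}=\frac1{2\pi}\sqrt{\frac{\omega'}{\omega}}\hat B_\omega(-\omega'),
\qquad
\hat\beta_{\omega\omega'}=-\frac1{2\pi}\sqrt{\frac{\omega'}{\omega}}\hat B_\omega(\omega'),
\qquad
\hat B_\omega(s)=\int dv\,e^{-isv}\theta(\hat x)e^{-i\omega\hat u(v)}\theta(\hat x).
\label{ab}
\end{equation}
The operator $\hat\beta$ is that of \cite{ecgp,egp}. We have ordered
$\hat\alpha$ in the same way, and will use it only in section \ref{sec:ccr}. Let
$\langle v_0|m\rangle=(2\pi\hbar)^{-1/2}e^{-im(v_0-\bar v_0)/\hbar}$ be the mass
eigenstates, with $\bar v_0$ the time at which the state of the shell is
centered. Substituting $v=v_0-4M_0x$ in (\ref{flow0}) and (\ref{ab}) gives
\begin{align}
\hat B_\omega(s)|m\rangle&=4M_0e^{-i(\omega+s)\bar v_0}J_\omega(s,m)\,
|m+\hbar(\omega+s)\rangle,\label{B}\\
J_\omega(s,m)&=\lim_{\epsilon\to0}\int_0^\infty dx\,e^{-\epsilon x}
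\sqrt{\frac{\ln\bar x}{\ln x}}
\exp\left(4iM_0\left[(\omega+s)x+\frac m\hbar(x-\bar x)\right]\right).\label{J}
\end{align}
For a shell with wave function $\varphi(M)$ and the field in the in vacuum, the
density matrix
$\int d\omega'\langle\hat\beta_{\omega_1\omega'}\hat\beta^\dagger_{\omega_2\omega'}\rangle$
is therefore
\begin{align}
\rho_{\omega_1\omega_2}&=\int dE\,\varphi^*(E+\hbar\omega_1)\varphi(E+\hbar\omega_2)
\int_0^\infty d\omega'\,\beta_{\omega_1\omega'}(E)\beta^*_{\omega_2\omega'}(E),\label{rho}\\
\beta_{\omega\omega'}(E)&=-\frac{2M_0}\pi\sqrt{\frac{\omega'}\omega}\,
e^{-i(\omega+\omega')\bar v_0}J_\omega(\omega',E-\hbar\omega').\label{beta}
\end{align}
These are the density matrix and the effective coefficients $\beta^{QS}$ of
\cite{egp}, with the integration variable shifted by
$\hbar(\omega_1+\omega_2)/2$. The initial mass is $M=E+\hbar\omega$, and the
shell is left with mass $m=M-\hbar(\omega+\omega')$.

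\subsection{Wave packets}

Fix a smooth function $g$ supported in $[1/2,2]$ with $\int|g|^2=1$; its support
may be as narrow as one wishes. The packet
$g_\Omega(\omega)e^{i\omega u}$, with
$g_\Omega(\omega)=\Omega^{-1/2}g(\omega/\Omega)$, has frequency near $\Omega$
and arrives near the time $u$. The number of particles in it is
\begin{equation}
N(\Omega,u)=\int dE\int_0^\infty d\omega'\left|\int d\omega\,
g_\Omega(\omega)e^{i\omega u}\varphi^*(E+\hbar\omega)\beta_{\omega\omega'}(E)\right|^2.
\label{N}
\end{equation}
We take $\varphi$ normalized, smooth, and supported in an interval
$[M_1,M_2]\subset[2M_0/3,2M_0]$. It is otherwise arbitrary. The packet and the
state will enter through
\begin{equation}
f(\nu)=\nu^{-1/2}g(\nu)\,\varphi^*(E+\hbar\Omega\nu).
\end{equation}
Let $|f|_n$ be the supremum of the moduli of $f$ and its first $n$ derivatives.
We have $|f|_n^2\le C_n\int|f^{(n+1)}|^2d\nu$ and
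$\hbar^{2j}\int|\varphi^{(j)}|^2dM=\langle(\hat v_0-\bar v_0)^{2j}\rangle$, so
\begin{equation}
\int dE\,|f|_n^2\le C_n\left[1+\Omega^{2n+2}
\left\langle(\hat v_0-\bar v_0)^{2n+2}\right\rangle\right],
\qquad \frac12\le\int dE\int d\nu\,|f|^2\le2 .\label{moments}
\end{equation}
Throughout, $C$ and $C_n$ are constants that may change from line to line and
never depend on $\hbar$.

\subsection{Positive and negative frequency norms}

For a function $G(\zeta)$ we define
\begin{equation}
\widehat G(k)=\int d\zeta\,e^{ik\zeta}G(\zeta),\qquad
\|G\|_\mp^2=\frac1{4\pi^2}\int_0^\infty dk\,k\,|\widehat G(\pm k)|^2 .
\end{equation}
These are the two parts of the Klein--Gordon norm, and they are invariant under
dilations of $\zeta$. By Parseval's theorem the corresponding products satisfy
\begin{equation}
\langle G_1,G_2\rangle_+-\langle G_1,G_2\rangle_-
=\frac1{2\pi i}\int d\zeta\,G_1^*G_2'.\label{KG}
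\end{equation}

We will also use Hawking's calculation \cite{h75} in the following form. Let
$G=\theta(\zeta)\int dp\,c(p)\zeta^{ip}$. For $k>0$ the transform of
$\theta(\zeta)\zeta^{ip}$ is $i\Gamma(1+ip)e^{-\pi p/2}k^{-1-ip}$, so Parseval's
theorem in $\ln k$ gives
\begin{equation}
\|G\|_-^2=\int dp\,\frac{p\,|c(p)|^2}{e^{2\pi p}-1}.\label{mellin}
\end{equation}
The weight is at most $|p|+1/2\pi$, and $\|G\|_+=\|G^*\|_-$. Writing
$D=\zeta\partial_\zeta$ we get
\begin{equation}
\|G\|_\pm^2\le\|G\|_*^2\equiv\int_0^\infty\frac{d\zeta}\zeta
\left(|G|^2+|DG|^2\right).\label{star}
\end{equation}
These formulas hold for smooth functions of compact support in $(0,\infty)$, and
extend by continuity to all $G$ with finite $\|G\|_*$.

\section{Exact form of the Bogoliubov coefficients}

\subsection{The coefficients as a Fourier transform}

In (\ref{beta}) the phase of the integrand is
$4M_0[\omega'\bar x+\omega x+E(x-\bar x)/\hbar]$. The ingoing frequency
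multiplies only $\bar x$, so $\beta$ is a Fourier transform in that variable. To
find the natural scale we define $L$ by
\begin{equation}
Le^L=\frac{M_0}{\hbar\Omega},\qquad\text{that is,}\qquad
L=W\!\left(\frac{M_0}{\hbar\Omega}\right),\qquad\lambda=\frac1L,
\end{equation}
and introduce the dimensionless quantities
\begin{equation}
\zeta=e^L\bar x,\quad \xi=e^Lx,\quad \nu=\frac\omega\Omega,\quad b=4E\Omega,\quad
\eta=4M_0\Omega e^{-L}=4L\hbar\Omega^2,\quad k=\eta\frac{\omega'}\Omega .
\end{equation}
The relation between $x$ and $\bar x$ becomes a flow $\xi(\nu,\zeta)$,
\begin{equation}
\partial_\nu\xi=-1+\lambda\ln\xi,\qquad\xi(0,\zeta)=\zeta,\qquad
\xi'\equiv\partial_\zeta\xi=\exp\left(\lambda\int_0^\nu\frac{d\nu'}\xi\right)
=\frac{1-\lambda\ln\xi}{1-\lambda\ln\zeta}.\label{flow}
\end{equation}
The trajectory that reaches $\xi=0$ at $\nu=t$ starts at $\zeta=Z(t)$, where
\begin{equation}
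Z(0)=0,\qquad Z'(t)=1-\lambda\ln Z(t)=-\lambda\,\bar y_{\Omega t}.\label{Z}
\end{equation}
Since $L(\xi-\zeta)=-L\nu+\int_0^\nu\ln\xi\,d\nu'$, equation (\ref{beta}) reads
\begin{align}
\beta_{\omega\omega'}&=-\frac\eta{2\pi\Omega}\sqrt{\frac{\omega'}\omega}\,
e^{-i(\omega+\omega')\bar v_0-ibL\nu}\,\widehat F_\nu(k),\label{betaF}\\
F_\nu(\zeta)&=\theta(\zeta-Z(\nu))\sqrt{\xi'}\,
\exp\left(ib\int_0^\nu d\nu'\ln\xi(\nu',\zeta)+i\eta\nu\xi\right),\label{F}
\end{align}
with the regulator of (\ref{J}) understood. Inserting this in (\ref{N}),
\begin{equation}
N(\Omega,u)=\int dE\,\|G\|_-^2,\qquad
G(\zeta)=\int d\nu\,f(\nu)e^{i\nu\tau}F_\nu(\zeta),\label{NG}
\end{equation}
where time appears only through
\begin{equation}
\tau=\Omega\left[u-u_*(E)\right],\qquad u_*(E)=\bar v_0+4EL.\label{tau}
\end{equation}
The removal of the regulator in (\ref{NG}) is justified in section
\ref{sec:far}.

A classical shell (CS) of mass $E$ is described by the same formulas with
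\begin{equation}
F^{CS}_\nu(\zeta)=\theta(\zeta)e^{i\nu S(\zeta)},\qquad S(\zeta)=b\ln\zeta+\eta\zeta .
\end{equation}
We call the resulting quantities $G^{CS}$ and $N^{CS}$. The classical mode
oscillates infinitely often as $\zeta\to0$, and those oscillations produce the
late radiation. The quantum mode ends at an edge, $\zeta=Z(\nu)$, whose position
depends on the frequency.

\subsection{Bounds valid at all ingoing frequencies}

The flow (\ref{flow}) extends to the upper half plane, where it is a semigroup
of holomorphic maps of the kind studied in \cite{bp}. Indeed,
$\partial_\nu{\rm Im}\,\xi=\lambda\arg\xi$ lies between $0$ and $\pi\lambda$, so
trajectories move away from the real axis, and the vector field grows only
logarithmically. Hence $\xi(\nu,\cdot)$ maps the half plane holomorphically into
itself for all $\nu\ge0$. The Schwarz--Pick lemma states that any such map
satisfies $|\xi'|\le{\rm Im}\,\xi/{\rm Im}\,\zeta$. With $y={\rm Im}\,\zeta$ and
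$w={\rm Im}(\xi-\zeta)$ we have
\begin{equation}
|\xi'|\le1+\frac wy,\qquad 0\le w\le\pi\lambda\nu.\label{pick}
\end{equation}

Up to a constant phase, the integrand of $\widehat F_\nu(k)$ is
$\sqrt{\xi'}\,e^{i\kappa\zeta+i\mu(\xi-\zeta)}$, where
\[
\kappa=k+\eta\nu=4L\hbar\Omega(\omega+\omega'),\qquad \mu=bL+\eta\nu=4L\Omega M.
\]
We rotate the contour to $\zeta=Z(\nu)+iy$. A small arc of radius $R$ around the
edge contributes $O(\sqrt R)$ by (\ref{pick}). On a large arc
$\xi-\zeta=O(\ln|\zeta|)$ and $\xi'\to1$, so the regulator and $e^{i\kappa\zeta}$
suppress it. On the new contour the regulator can be dropped, and
\begin{equation}
|\widehat F_\nu(k)|\le\int_0^\infty dy\,e^{-\kappa y-\mu w}|\xi'|^{1/2}.\label{rot}
\end{equation}
From $1+2\mu w\le e^{2\mu w}$ we get
$(1+w/y)e^{-2\mu w}\le\max\{1,(2\mu y)^{-1}\}$. Thus
$|\widehat F_\nu|\le\kappa^{-1}+(2\mu)^{-1}$, that is,
\begin{equation}
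|\beta_{\omega\omega'}|^2\le\frac{\omega'}{4\pi^2\omega(\omega+\omega')^2}
\left[1+\frac{\hbar(\omega+\omega')}{2M}\right]^2\label{universal}
\end{equation}
for all positive $\omega$, $\omega'$ and $M$.

This already restricts the evaporation. Consider the processes that leave the
shell with mass $m\ge0$, that is, with $h=\hbar(\omega+\omega')/M\le1$. Over all
times and frequencies, their contribution to
$\int d\omega\,\hbar\omega\rho_{\omega\omega}$ is at most
\begin{equation}
\frac{\langle\hat M\rangle}{8\pi^2}\int_0^1dh\left(1+\frac h2\right)^2
=\frac{19}{96\pi^2}\langle\hat M\rangle<0.021\,\langle\hat M\rangle.\label{twopercent}
\end{equation}

From now on $1/2\le\nu\le2$ and $L\ge L_0$, with $L_0$ a sufficiently large
constant. Then $f$ vanishes unless $M_0/2\le E\le2M_0$, and $\eta\le b$.
Integrating (\ref{Z}) shows that $Z(t)=t+O(\lambda)$ and $Z'\ge1/2$ for
$0<t\le8$.

We can now improve (\ref{universal}) at large $\omega'$. For $y\ge1$,
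(\ref{pick}) gives $|\xi'|\le C$. For $y<1$ we have
$|1-\lambda\ln\zeta|\ge1/2$ and $y\le|\xi|\le C$ on the contour, so
(\ref{flow}) gives $|\xi'|\le C[1+\lambda\ln(1/y)]$. The Cauchy--Schwarz
inequality in (\ref{rot}) then yields, with $C$ independent of $b$ and $\eta$,
\begin{equation}
|\widehat F_\nu(k)|^2\le C\,\frac{1+\lambda\ln(1+\kappa)}{\kappa^2}.\label{logbound}
\end{equation}

To obtain the time dependence we split $G=G_{\rm near}+G_{\rm far}$, with
$G_{\rm near}=\chi G$. Here $\chi(\zeta)$ is smooth, equal to $1$ for
$\zeta\le6$ and to $0$ for $\zeta\ge7$.

\subsection{Study of $G_{\rm near}$}

For $\zeta\le7$ write $\zeta=Z(\sigma)$, so that $\sigma\le8$ and
$\xi=Z(\sigma-\nu)$. Define $r=\sqrt{Z'}$ and $P(t)=\int_0^t\ln Z$. Changing
variable to $t=\sigma-\nu$ in (\ref{NG}),
\begin{align}
G(Z(\sigma))&=\frac{e^{i\tau\sigma+ibP(\sigma)}}{r(\sigma)}A(\sigma),\qquad
A(\sigma)=\int_0^8dt\,e^{-i\tau t}r(t)q(\sigma,t),\label{A}\\
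q(\sigma,t)&=f(\sigma-t)\,e^{-ibP(t)+i\eta(\sigma-t)Z(t)}.\nonumber
\end{align}
The edge now sits at $t=0$ for every $\sigma$. Since $Z\ge t/2$, we have
$r^2\le C(1+|\ln t|)$, and $r$ is integrable. Therefore $A$ is smooth, vanishes
for $\sigma\le1/2$, and obeys $|\partial_\sigma^nA|\le C_n(1+\eta)^n|f|_n$ for all
$\tau$. Forming a packet has smoothed out the edge.

The Fourier transform is
\[
\widehat G_{\rm near}(k)=\int d\sigma\,e^{i[kZ(\sigma)+\tau\sigma]}\,
\chi(Z(\sigma))\,r(\sigma)e^{ibP(\sigma)}A(\sigma).
\]
On $[1/2,8]$ we have $1/2\le Z'\le2$, and the higher derivatives of $Z$ are
bounded. If $k\tau\ge0$, or if $|k|\ge4|\tau|$, the derivative of the phase obeys
$|kZ'+\tau|\ge(|k|+|\tau|)/5$, while its higher derivatives are $O(|k|)$.
Integrating by parts $n$ times,
\begin{equation}
|\widehat G_{\rm near}(k)|\le\frac{C_n(1+b)^n|f|_n}{(1+|k|+|\tau|)^n}
\qquad\text{if }k\tau\ge0\text{ or }|k|\ge4|\tau|,\label{near}
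\end{equation}
with $C_n$ depending only on $n$.

\subsection{Study of $G_{\rm far}$}\label{sec:far}

For $\zeta\ge6$ the flow keeps $2\zeta/3\le\xi\le2\zeta$. The variable $X=\ln\xi$
satisfies $\partial_\nu X=(\lambda X-1)e^{-X}$. The right hand side and all its
derivatives with respect to $X$ are $O(\zeta^{-1}\ln\zeta)$. Differentiating this
equation and using Gronwall's inequality, we get
$\partial_\nu^iD^j\ln(\xi/\zeta)=O(\zeta^{-1}\ln\zeta)$ for all $i,j\ge0$. We can
write $F_\nu=e^{i\nu S+\Psi}$ with
\begin{equation}
\Psi=\int_0^\nu d\nu'\left[ib\ln\frac\xi\zeta+\frac\lambda{2\xi}
+i\eta\nu(\lambda\ln\xi-1)\right],\qquad\xi=\xi(\nu',\zeta).
\end{equation}
With constants that depend only on $i$ and $j$,
\begin{equation}
|\partial_\nu^iD^j\Psi|\le C\left(\frac{1+b}\zeta+\eta\right)\ln\zeta,\qquad
|{\rm Re}\,\Psi|\le C,\qquad |D^{j+1}\Psi|\le C(1+b).\label{Psi}
\end{equation}

We draw two consequences. First, $(1-\chi)F_\nu$ is $e^{i\eta\nu\zeta}$ times a
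function whose $n$-th derivative is bounded by $C_n(1+b)^n\zeta^{-n}$.
Integrating by parts in $\zeta$,
\begin{equation}
\left|\widehat{(1-\chi)F_\nu}(k)\right|\le C_n(1+b)^nk^{-n},\qquad k>0,\quad n\ge2.
\label{fark}
\end{equation}

For the second we hold $M_0\Omega$ fixed, so that $b$ stays in a compact interval
of positive numbers, and we let the constants and $L_0$ depend on it. We omit a
factor $|f|_{n'}$, with $n'$ determined by $n$. Because
$\eta\ln\zeta\le2\sqrt{\eta\zeta}$ for $\eta\le1$, the first bound in (\ref{Psi})
is at most $C(1+S)^{1/2}$. Also $DS\le C(1+S)$. Integrating by parts $n$ times in
$\nu$ against $e^{i\nu(\tau+S)}$,
\[
|G|+|DG|\le C_n(1+S)^{1+n/2}\,|\tau+S|^{-n}.
\]
For $\tau<0$ define the window
${\cal W}=\{\zeta\ge6:|\tau|/2\le S\le3|\tau|/2\}$, and for $\tau\ge0$ let
${\cal W}$ be empty. Outside the window $|\tau+S|\ge(|\tau|+S)/5$, and
$S\ge b\ln6$. Hence, for every $n$,
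\begin{equation}
|G|+|DG|\le C_n(1+|\tau|+S)^{-n},\qquad\zeta\ge6,\quad\zeta\notin{\cal W}.\label{fart}
\end{equation}
The same holds for $G^{CS}$.

These estimates also dispose of the regulator, which has the form
$e^{-\epsilon\xi}$. Its $D$ derivatives are bounded uniformly in $\epsilon$.
After two integrations by parts in $\zeta$, the limit $\epsilon\to0$ is therefore
uniform in $\nu$ and is the same as for the regulator $e^{-\epsilon\zeta}$. The
latter commutes with the integral over $\nu$, and $G$ is integrable by
(\ref{fart}). This justifies (\ref{NG}). Equations (\ref{near}), (\ref{fart}) and
(\ref{star}) show that $N(\Omega,u)$ is finite at every time.

\section{Number of particles and energy emission}

In sections \ref{sec:late} to \ref{sec:transition} we keep $M_0\Omega$ fixed and
omit factors $|f|_{n'}$, as above. They are controlled by (\ref{moments}) after
integration over $E$. The symbol $O(|\tau|^{-\infty})$ denotes a quantity bounded
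by $C_n(1+|\tau|)^{-n}$ for every $n$, uniformly in $L\ge L_0$.

\subsection{Late times}\label{sec:late}

Let $\tau\ge0$. Then (\ref{near}) applies to all $k>0$ and gives
$\|G_{\rm near}\|_-=O(|\tau|^{-\infty})$. The window is empty and
$S\ge b\ln\zeta$, so (\ref{fart}) and (\ref{star}) give the same bound for
$G_{\rm far}$. Thus
\begin{equation}
\|G\|_-=O(|\tau|^{-\infty}),\qquad\tau\ge0.\label{late0}
\end{equation}
Since $E\le M_2$, integration over $E$ gives, for every $n$,
\begin{equation}
N(\Omega,u)\le\frac{C_n}{\left[1+\Omega\,(u-u_*(M_2))\right]^n},
\qquad u\ge u_*(M_2).\label{late}
\end{equation}
The constant depends only on $n$, $g$, $M_0\Omega$ and a moment of
$\Omega(\hat v_0-\bar v_0)$. All radiation in the band, thermal or not, ends at
$u_*$.

\subsection{Early times}

Now let $\tau\le-2$. We will show that $G_{\rm far}$ reproduces the classical
radiation, that $G_{\rm near}$ adds a new term, and that the two do not
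interfere.

\subsubsection{The classical contribution}

We claim that
\begin{equation}
\|G_{\rm far}-G^{CS}\|_-=O(|\tau|^{-\infty}).\label{farCS}
\end{equation}
The difference equals $(1-\chi)(G-G^{CS})-\chi G^{CS}$. Since $G^{CS}$ is a
rapidly decreasing function of $\tau+S$,
\begin{equation}
|G^{CS}|+|DG^{CS}|\le C_n(1+|\tau|+|\ln\zeta|)^{-n},\qquad\zeta\le7.\label{CSnear}
\end{equation}
By (\ref{star}) this takes care of $\chi G^{CS}$, and (\ref{fart}) takes care of
the rest outside ${\cal W}$. In the window we distinguish two cases.

Suppose $|\tau|\le L^2$. In ${\cal W}$ either $b\ln\zeta\ge|\tau|/4$ or
$\eta\zeta\ge|\tau|/4$, so $\zeta^{-1}\le e^{-|\tau|/4b}+2\eta$. Also
$\ln\zeta\le C|\tau|$. From (\ref{Psi}),
\[
|G-G^{CS}|+|D(G-G^{CS})|\le C\tau^2\left(e^{-|\tau|/4b}+\eta\right).
\]
As $\eta\le Ce^{-L}\le Ce^{-\sqrt{|\tau|}}$, (\ref{farCS}) follows from
(\ref{star}).

Suppose $|\tau|>L^2$. In ${\cal W}$ we have
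$b\ln\zeta\le C(L+\ln|\tau|)\le|\tau|/4$, so $z=\eta\zeta/|\tau|$ lies in
$[1/4,3/2]$. Let $\chi_1(z)$ be smooth, equal to $1$ on that interval and
supported in $[1/8,2]$. By (\ref{Psi}), $\chi_1F_\nu$ is $e^{i\nu|\tau|z}$ times
a function whose $z$ derivatives are uniformly bounded. Its Fourier transform in
$z$ is then $O((k+|\tau|)^{-n})$ for $k>0$. Dilation invariance gives
$\|\chi_1G\|_-=O(|\tau|^{-\infty})$, and likewise for $\chi_1G^{CS}$. The
remainder is supported outside the window. This proves (\ref{farCS}).

\subsubsection{The contribution of the edge}

We need the integral $A$ of (\ref{A}) for large $|\tau|$. Since
$Z''=-\lambda Z'/Z<0$, we have $tZ'\le Z$. It follows that $r'=-\lambda r/2Z$ is
negative and increasing, and that on $0<t\le8$
\begin{equation}
|r'|\le\frac\lambda{2tr},\qquad|\partial_tq|\le C(1+|\ln t|),\qquad
|\partial_t^2q|\le\frac Ct.\label{rq}
\end{equation}
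Put $t_0=1/|\tau|$ and $r_0=r(t_0)$. From $t/2\le Z\le C\sqrt t$ and (\ref{Z}),
$r_0^2$ is bounded above and below by constant multiples of
$1+\lambda\ln|\tau|$.

Replacing $r$ by $r_0$ on $(0,t_0)$ changes $A$ by at most
\[
C\int_0^{t_0}(r-r_0)\,dt=C\int_0^{t_0}t|r'|\,dt\le\frac{C\lambda}{r_0|\tau|}.
\]
After this replacement we integrate by parts once on $(0,t_0)$ and twice on
$(t_0,8)$. The terms of order $1/\tau$ at $t_0$ cancel, $q$ vanishes near $t=8$,
and the endpoint $t=0$ gives $r_0f(\sigma)/i\tau$. What is left is bounded by
\[
\frac{r_0}{|\tau|}\int_0^{t_0}|\partial_tq|\,dt
+\frac1{\tau^2}\left(|\partial_t(rq)|_{t_0}+\int_{t_0}^8|\partial_t^2(rq)|\,dt\right)
\le C\left(\frac\lambda{r_0|\tau|}+\frac{r_0\ln|\tau|}{\tau^2}\right).
\]
Here we used (\ref{rq}), $\int_{t_0}^8|r'|\le r_0$ and
$\int_{t_0}^8|r''|\le|r'(t_0)|$. Therefore
\begin{equation}
A(\sigma)=\frac{r_0}{i\tau}\left[f(\sigma)+O(\varepsilon)\right],\qquad
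\varepsilon=\frac1{L+\ln|\tau|}+\frac{\ln|\tau|}{|\tau|}.\label{eps}
\end{equation}
The function $\partial_\sigma q$ also obeys (\ref{rq}), so
$\partial_\sigma A=O(r_0/|\tau|)$.

For $\tau<0$ it is $\|G_{\rm near}\|_+$ that is $O(|\tau|^{-\infty})$, by
(\ref{near}). We can then compute the negative frequency norm from (\ref{KG}).
Using (\ref{A}),
\begin{equation}
\|G_{\rm near}\|_-^2=\frac{|\tau|}{2\pi}\int d\sigma\,\frac{\chi^2|A|^2}{Z'}
+O\!\left(\frac{r_0^2}{\tau^2}\right)
=\frac{r_0^2}{2\pi|\tau|}\left[\int d\nu\,\frac{|f(\nu)|^2}{Z'(\nu)}+O(\varepsilon)\right].
\label{edge}
\end{equation}

\subsubsection{The total}

By (\ref{KG}), the interference term is
\[
\langle G_{\rm near},G^{CS}\rangle_-=\langle G_{\rm near},G^{CS}\rangle_+
-\frac1{2\pi i}\int d\zeta\,G_{\rm near}^*\,\partial_\zeta G^{CS}.
\]
The first term is $O(|\tau|^{-\infty})$ because $\|G_{\rm near}\|_+$ is, while
$\|G^{CS}\|_\pm\le\|G^{CS}\|_*\le C|\tau|$. The second is $O(|\tau|^{-\infty})$ by
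(\ref{CSnear}). Combining this with (\ref{farCS}) and (\ref{edge}),
\begin{equation}
\|G\|_-^2=\|G^{CS}\|_-^2+\frac{Z'(1/|\tau|)}{2\pi|\tau|}
\left[\int d\nu\,\frac{|f(\nu)|^2}{Z'(\nu)}+O(\varepsilon)\right],
\qquad\tau\le-2.\label{early0}
\end{equation}

To return to physical variables, take $u$ early enough that, over the range of
$E$, $\tau\le-2$ and $|\tau|$ varies by at most a factor of two. Using (\ref{Z})
and (\ref{moments}),
\begin{align}
N(\Omega,u)&=N^{CS}(\Omega,u)+\left[1+O(\varepsilon)\right]\int dE\int d\omega\,
|\varphi(E+\hbar\omega)|^2|g_\Omega(\omega)|^2\,n_{\rm pre}(\omega,u),\label{early}\\
n_{\rm pre}(\omega,u)&=\frac1{2\pi\omega\,(u_*-u)}\;
\frac{\bar y_{1/(u_*-u)}}{\bar y_\omega}.\label{pre}
\end{align}
The ratio of the $\bar y$'s is close to one when $L$ is large and
$\ln|\tau|\ll L$. It grows like $\ln|u|$ as $u\to-\infty$.

This precursor has a $1/\omega$ spectrum and is present long before the horizon
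forms. It accounts for the excess at large $\omega'$ seen in \cite{egp}. Indeed,
(\ref{near}) and (\ref{fark}) show that a component with large $k$ is negligible
unless $\tau<-k/4$, so very high ingoing frequencies arrive at very early times.
In particular, the divergence of $\int du\,N$, which classically comes from
$u\to+\infty$, now comes from $u\to-\infty$.

\subsection{The transition}\label{sec:transition}

It remains to describe $\tau$ of order one. We let $L\to\infty$ at fixed $\tau$,
$b$ and $f$. Then $\lambda,\eta\to0$, $\xi\to\zeta-\nu$, and $G$ tends to
\begin{equation}
G^0(\zeta)=\int_0^\zeta d\nu\,f(\nu)\exp\Big(i\nu\tau
+ib\left[\zeta\ln\zeta-(\zeta-\nu)\ln(\zeta-\nu)-\nu\right]\Big).
\end{equation}
The convergence holds in the norm $\|\cdot\|_*$. For $G_{\rm near}$ this follows
from dominated convergence in $A$ and $\partial_\sigma A$. For $G_{\rm far}$, the
flow depends smoothly on $\lambda$, the window stays bounded, and (\ref{fart})
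dominates the rest. Hence
\begin{equation}
\lim_{L\to\infty}\|G\|_-^2=Q(\tau)\equiv\frac1{4\pi^2}\int dp\,\frac p{e^{2\pi p}-1}
\left|\int_0^\infty\frac{d\zeta}\zeta\,\zeta^{-ip}G^0(\zeta)\right|^2.\label{profile}
\end{equation}
In the same limit $G^{CS}\to\int d\nu\,fe^{i\nu\tau}\zeta^{ib\nu}$, again by
dominated convergence, and its norm is given by (\ref{mellin}). As (\ref{late0})
and (\ref{early0}) are uniform in $L$, they pass to the limit:
\begin{equation}
Q(\tau)=\begin{cases}
\displaystyle\int d\nu\,\nu|f|^2\left[\frac1{e^{2\pi b\nu}-1}+\frac1{2\pi\nu|\tau|}\right]
+O\!\left(\frac{\ln|\tau|}{\tau^2}\right),&\tau\to-\infty,\\[3mm]
O(|\tau|^{-\infty}),&\tau\to+\infty.
\end{cases}
\end{equation}
Here $2\pi b\nu=8\pi E\omega$. The profile $Q$ thus goes from the Hawking
spectrum to zero over an interval that does not grow as $\hbar\to0$. Up to a time
of the order of the duration of a packet, the emission lasts
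\begin{equation}
u_*-\bar v_0=4E\,W\!\left(\frac{M_0}{\hbar\Omega}\right)
=4E\left[\ln\frac{M_0}{\hbar\Omega}-\ln\ln\frac{M_0}{\hbar\Omega}+o(1)\right].\label{ustar}
\end{equation}
For $E\simeq M_0\simeq M$ the first term is the estimate of \cite{egp} for the
thermal phase. The second is new and is unbounded in the classical limit. For a
solar mass and the peak Hawking frequency, $L\simeq172$ and
$u_*-\bar v_0\simeq3.4$ ms.

The following heuristic, which plays no role in the derivation, explains the
result. Classically the ingoing frequency $\omega'$ arrives at
$u\simeq\bar v_0+4M\ln(\omega'/\omega)$. In (\ref{beta}) the mass is lowered to
about $M-\hbar\omega'$. With that replacement the arrival time has a maximum near
$\hbar\omega'=M/L$, close to (\ref{ustar}), and then decreases without bound. The
shift of the mass resembles the self-interaction correction of Kraus and Wilczek
\cite{kw}, but here it involves the blueshifted frequency.

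\subsection{The radiated energy}

We now add up all frequencies below the Planck frequency, which is the range
considered in \cite{egp}. The energy that arrives after the time $\bar v_0-T$ is
\begin{equation}
{\cal E}(T)=\frac1{c_g}\int_0^{2\omega_P}d\Omega\,\hbar\Omega
\int_{\bar v_0-T}^\infty\frac{du}{2\pi}\,N(\Omega,u),\qquad
c_g=\int d\nu\,\frac{|g|^2}{\nu^2}.
\end{equation}
To check the normalization, note that
$\int du\,N/2\pi=\int d\omega\,|g_\Omega|^2\rho_{\omega\omega}$. For $T=\infty$
one therefore recovers $\int d\omega\,\hbar\omega\rho_{\omega\omega}$, with
weight one for $\omega\le\omega_P$ and a smooth cutoff above.

Assume that $M_0/M_P$ is large, that $T\ge M_0$, and that
$\langle(\hat v_0-\bar v_0)^6\rangle\le T^6$. Then
$L\ge\frac12\ln(M_0/M_P)\ge L_0$ in the whole range of $\Omega$. We will use only
(\ref{logbound}), (\ref{near}) and (\ref{fark}), in which the dependence on $b$
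is explicit. Set
\[
Y=1+8\Omega T,\qquad K=8LY^{10}.
\]
We have $1+b\le Y$ and $\int dE\,|f|_2^2\le CY^6$. The times considered satisfy
$\tau\ge-2YL\ge-K/4$. In
\[
\Omega\int du\,N=\frac1{4\pi^2}\int dE\int d\tau\int_0^\infty dk\,k\,|\widehat G(k)|^2
\]
we split the last integral at $K$.

For $k>K$, either $\tau\ge0$ or $k\ge4|\tau|$. By (\ref{near}) with $n=2$,
$G_{\rm near}$ contributes at most
\[
CY^{10}\int_K^\infty dk\,k\int\frac{d\tau}{(k+|\tau|)^4}\le\frac{CY^{10}}K\le C.
\]
For $G_{\rm far}$ we extend the integral to all $\tau$ and use Parseval's
theorem. By (\ref{fark}) it contributes at most $CY^4/K^2\le C$.

For $k\le K$ we again extend the integral to all $\tau$, where
$\int d\tau|\widehat G|^2=2\pi\int d\nu|f|^2|\widehat F_\nu|^2$. By
(\ref{logbound}) the contribution is at most
\[
C(1+\lambda\ln K)\ln\left(1+\frac{2K}\eta\right),\qquad
\frac{2K}\eta=4Y^{10}\frac{\omega_P^2}{\Omega^2}.
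\]
Since $\ln Y\le C\ln(T/M_P)$, the sum of all contributions obeys
\[
\Omega\int_{\bar v_0-T}^\infty du\,N\le C\,\frac{\ln(T/M_P)}{\ln(M_0/M_P)}
\left[\ln\frac T{M_P}+\ln\frac{2\omega_P}\Omega\right].
\]
Integrating over $\Omega$ and using $\hbar\omega_P=M_P$, we arrive at
\begin{equation}
{\cal E}(T)\le C\,M_P\,\frac{\ln^2(T/M_P)}{\ln(M_0/M_P)},\label{energy}
\end{equation}
with $C$ depending only on $g$.

If $T/M_P$ is any fixed power of $M_0/M_P$, the right hand side is of order
$M_P\ln(M_0/M_P)$, although the whole infinite future is included. The black hole
does not evaporate. To collect an energy comparable to $M_0$ one would have to
start counting a time at least exponential in $\sqrt{M_0/M_P}$ before the
collapse.

\subsection{The commutation relations}\label{sec:ccr}

Radiation long before the collapse casts doubt on the consistency of the model,
so we test it directly. The creation operator of a packet is
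\[
\hat a^\dagger_{\rm out}=\int d\omega\,g_\Omega(\omega)e^{i\omega u}\int_0^\infty d\omega'
\left(\hat\alpha_{\omega\omega'}\hat a^\dagger_{\omega'}
-\hat\beta_{\omega\omega'}\hat a_{\omega'}\right),
\]
and $\langle\hat a_{\rm out}^\dagger\hat a_{\rm out}\rangle=N(\Omega,u)$ is
finite. Using (\ref{B}) with $s=-\omega'$, and now writing $E=M+\hbar\omega$, we
find $\langle\hat a_{\rm out}\hat a^\dagger_{\rm out}\rangle=\int dE\,\|H\|_+^2$
with
\begin{equation}
H(x)=\theta(x)\int\frac{d\omega}{\sqrt\omega}\,g_\Omega(\omega)\varphi(E-\hbar\omega)
e^{i\omega(u-\bar v_0)}\sqrt{\frac{\ln\bar x}{\ln x}}\;
e^{4iM_0[\omega\bar x+E(x-\bar x)/\hbar]}.
\end{equation}
The Fourier variable is now conjugate to $x$. The edge lies at $x=0$ for all
frequencies, and the packet does not smooth it.

Near $x=0$ the derivative $d\bar x/dx$ is bounded, so $H$ is $|\ln x|^{-1/2}$
times a Lipschitz function. The value of that function at $x=0$ is
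\[
c_E(u)=\int d\omega\sqrt{\frac{|\bar y_\omega|}\omega}\,g_\Omega(\omega)
\varphi(E-\hbar\omega)\exp\left(i\omega(u-\bar v_0)
+4iM_0\left[\omega-\frac E\hbar\right]e^{\bar y_\omega}\right).
\]
At large $x$, $\bar x-x$ and its $\omega$ derivatives are $O(\ln x)$. Integration
by parts in $\omega$ then shows that $H$ and $H'$ decrease rapidly. So $H$ is
bounded and continuous, and $H'$ is integrable. If $c_E(u)\ne0$, Parseval's
theorem gives
\[
\|H\|_+^2+\|H\|_-^2=\frac1{4\pi^2}\iint dx\,dx'\,\frac{|H(x)-H(x')|^2}{(x-x')^2}
\ge\frac1{2\pi^2}\int_0^\infty\frac{dx}x\,|H|^2=\infty,
\]
where we kept only the points with $xx'<0$. If we convolve $H$ with a normalized
Gaussian, (\ref{KG}) bounds the difference of the two squared norms by
$\sup|H|\int|H'|/2\pi$, whatever the width. Both norms increase as the width
decreases, so both are infinite in the limit.

Finally, $\int dE\,|c_E(u)|^2$ is real analytic in $u$, because the integrals
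have compact range, and it is not identically zero. Its zeros are isolated. At
all other times
\begin{equation}
\left\langle\left[\hat a_{\rm out},\hat a^\dagger_{\rm out}\right]\right\rangle=+\infty,
\label{ccr}
\end{equation}
whereas a canonical transformation would give $1$.

\section{Conclusions}

We have obtained the history of the radiation in the quantum shell model of
\cite{ecgp,egp}. Before the time (\ref{ustar}) it is the radiation of a classical
shell plus the precursor (\ref{pre}). Around that time it follows the profile
(\ref{profile}), and afterwards it vanishes faster than any power. This confirms
and sharpens the finding of \cite{egp} that the thermal phase is short. It rules
out the fast evaporation suggested there. The energy radiated after the collapse
obeys (\ref{energy}), and even with no cutoff and over all times, the processes
that keep the mass of the shell non-negative carry at most about two percent of
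it, by (\ref{twopercent}).

These are statements about the model, for one angular mode, smooth packets, and
smooth states of the shell with compact support in the mass. We have not tracked
the values of the constants $C$ and $L_0$. We do not claim that real black holes
stop radiating. The precursor in the remote past comes from intermediate states
in which the shell has negative mass, and (\ref{ccr}) shows that the operators
(\ref{ab}) cannot arise from a unitary evolution. That an operator valued
position of the horizon changes the algebra of the asymptotic fields was
emphasized, in a different setting, by Kiem, Verlinde and Verlinde \cite{kvv}.
Before the non-thermal terms of the quantum shell can be brought to bear on the
information paradox, one needs a quantization that keeps the mass positive and
preserves the commutation relations at $I^+$.

\end{document}
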